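\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\title{An Exact Limit Formula for Ising Critical Temperatures\\
on Hypercubic Lattices,\\ with Error Bounds Uniform in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\em PA Classification Numbers:\/} 05.50, 64.60 C, 75.10 H
\end{center}

\begin{abstract}
We prove a parameter-free formula for the Ising critical coupling $K_c=J/k_BT_c$
on hypercubic lattices of any dimension $d\ge3$. It is $K_c=\lim K_N$, where $K_N$
solves $Y_N(K)=5/\sqrt N$, and $Y_N$ is the inverse susceptibility of a ring of
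$N$ spins, averaged over $d$ jump lengths. For every prime $N>10^6$ the relative
error is at most $7N^{-1/4}$ for $d=3$, $10N^{-1/2}\ln N$ for $d=4$, and
$45N^{-1/2}$ for all $d\ge5$ at once. As a result $K_c$ can be found to relative
accuracy $\varepsilon$ in randomized time polynomial in $1/\varepsilon$ and
$\log d$. Explicit bounds from the simple cubic torus are also obtained. The
proofs rest on an exact identity between the Ising models on a graph and on a
double cover of it.
\end{abstract}
\newpage

Galam and Mauger [1] observed that the critical coupling of the nearest-neighbour
Ising ferromagnet on $\Z^d$ is close to
\begin{equation}\label{GM}
0.6260356\,\big[(1-1/d)(q-1)\big]^{-0.8633747},\qquad q=2d .
\end{equation}
The two constants are fitted, and the fit lies within $0.0005$ of the known values
for $2\le d\le7$. It cannot be refined systematically. Its relative error is
unbounded in $d$, because $qK_c\to1$.

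Much better estimates now exist. The $1/q$ expansion of Fisher and Gaunt [2] has
been carried to twelfth order [3], and simulations give $K_c=0.221654626(5)$ for
$d=3$ [4]. These come without a proved error at a given $d$. Rigorous intervals
follow from self-avoiding walks [5] and from the infrared bound [6]. The best one
for $d=3$ is Qiu's recent $0.21642<K_c<0.22940$ [7].

Intervals that shrink to a point come from finite boxes [8--10]. For each fixed
$d\ge3$, some power of the box size as a rate can be obtained by combining [8]
with the Aizenman--Graham inequality [11], and the estimates of [12] help further.
For $d>4$, Liu, Panis and Slade [13] showed that the susceptibility of a torus of
volume $N$ is of order $\sqrt N$ at a distance of order $N^{-1/2}$ below $K_c$.
For $d=3$, recent preprints [14] prove power-law decay of the critical
magnetization in a box with plus boundary, which by [9] also gives converging
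bounds. All these schemes use at least $2^d$ spins, and the quantitative ones
involve unspecified constants that depend on $d$.

Here we give one equation which determines $K_c$ in every dimension $d\ge3$, with
explicit errors and with a number of spins that does not depend on $d$. Let $N$ be
a prime and $r=(r_1,\dots,r_d)\in\Z_N^d$. Put $N$ spins on a ring, with weight
\[
\exp\Big(K\sum_{j\in\Z_N}\sum_{i=1}^d\sigma_j\sigma_{j+r_i}\Big),
\]
and let $\chi_r(K)=\sum_j\langle\sigma_0\sigma_j\rangle$ be its susceptibility.
The equation is
\begin{equation}\label{main}
Y_N(K)\equiv\frac1{N^d}\sum_{r\in\Z_N^d}\frac1{\chi_r(K)}=\frac5{\sqrt N}\ .
\end{equation}
Its left side is a rational function of $\tanh K$ with rational coefficients.

\stmt{Theorem 1} {\em Let $d\ge3$ and let $N>10^6$ be prime. Then
Eq.~(\ref{main}) has exactly one positive root $K_N$, and}
\begin{equation}\label{err}
\frac2{\sqrt N}<q\,(K_c-K_N)\le
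\begin{cases}
7\,N^{-1/4}, & d=3,\\
10\,N^{-1/2}\ln N, & d=4,\\
45\,N^{-1/2}, & d\ge5.
\end{cases}
\end{equation}

Since $qK_c\ge1$, the right side also bounds the relative error. For $d\ge5$ the
order $N^{-1/2}$ is exact, uniformly in $d$. Table 1 gives sizes at which the
accuracy $0.0005$ of [1] is guaranteed.

\stmt{Theorem 2} {\em There is a randomized algorithm which, given $d\ge3$ and
$\varepsilon\in(0,1)$, returns $K_c$ up to a relative error $\varepsilon$ with
probability at least $3/4$. Its running time is polynomial in $1/\varepsilon$ and
$\log d$.}

\stmt{Theorem 3} {\em Let $d=3$, and let $\chi_L(K)$ be the susceptibility of the
$L\times L\times L$ torus.

(a) If $\chi_L(K)\ge200$, then $K_c\le K+\frac12\chi_L(K)^{-1/2}$.

(b) If $\chi_L(K)\le L^{3/2}/15$, then $K_c>K$.

\noindent In particular, for $L\ge209$ the root $K^{(L)}$ of $\chi_L=L^{3/2}/15$
satisfies $K^{(L)}<K_c<K^{(L)}+2L^{-3/4}$.}

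\medskip
To our knowledge no dimension-free statement like Theorem 1 or 2 was known. The
main step is Proposition 2 below, which bounds the shift of the inverse
susceptibility under any periodic boundary condition.

We first fix notation and recall what is used from the literature. Graphs may have
loops and multiple edges. On a finite graph $H$ with vertex set $V$, write
$G_H(x,y)=\langle\sigma_x\sigma_y\rangle$ in zero field. For $S\subset V$, $G_S$
refers to the induced subgraph, and vanishes unless both points are in $S$. On
$\Z^d$ put
\[
G(x)=\langle\sigma_0\sigma_x\rangle,\quad \chi=\sum_xG(x),\quad m=1/\chi,\quad
B=\sum_xG(x)^2,\quad \beta=qK,\quad \beta_c=qK_c .
\]
The susceptibility is finite exactly for $K<K_c$, and diverges as $K\uparrow K_c$
[8, 15]. Correlations increase with $K$ and when edges are added (Griffiths [16]).
By Messager and Miracle-Sol\'e [17], $G(x)$ is nonincreasing in each $|x_i|$, and
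\begin{equation}\label{mms}
G(\|x\|_1e_1)\le G(x)\le G(\|x\|_\infty e_1).
\end{equation}
Let $\lambda(p)=1-d^{-1}\sum_i\cos p_i$, and let $\int$ denote the average over
$p\in[-\pi,\pi]^d$. The infrared bound [6] states that for $d\ge3$ and $K<K_c$
\begin{equation}\label{ir}
0\le\widehat G(p)\le\frac1{\beta\lambda(p)},\qquad\text{whence}\qquad
\beta_c\le\int\frac1\lambda<1.517 .
\end{equation}
The number is an upper bound on Watson's integral for $d=3$. It holds for larger
$d$ by Jensen's inequality, since $\lambda$ is the mean of its three-dimensional
versions over the triples of coordinates.

A current $n$ assigns an integer $n_e\ge0$ to each edge [18]. Its weight is
$w(n)=\prod_eK^{n_e}/n_e!$, and its sources $\partial n$ are the vertices of odd
total degree. With $Z(A)=\sum_{\partial n=A}w(n)$ one has
$\langle\prod_{x\in A}\sigma_x\rangle=Z(A)/Z(\emptyset)$. In a list of sources,
repeated points cancel in pairs. The clusters of $n$ are the components of $V$
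under the edges with $n_e>0$, and $C(x)$ is the cluster of $x$.

We use the Simon--Lieb inequality [8, 9] in the form
\begin{equation}\label{sl}
G_H(x,y)\le G_S(x,y)+K\sum_{(u,v):\,u\in S,\ v\notin S}G_S(x,u)\,G_H(v,y),
\qquad x\in S,\ y\in V,
\end{equation}
where $(u,v)$ runs over oriented edges. We recall why $y\in S$ is allowed. By the
switching lemma for two graphs [19], $G_H(x,y)-G_S(x,y)$ is the normalized weight
of pairs of currents, one sourceless on $S$ and one with sources $x,y$ on $H$,
whose sum does not join $x$ to $y$ inside $S$. The second current is then odd on
some edge $(u,v)$ leaving $S$, with $u$ joined to $x$ inside $S$. Lowering it by
one on that edge costs at most a factor $K$. Switching the sources $x,u$ gives
(\ref{sl}).

We now compare a graph with a double cover. Currents have been folded across a
mirror in [12, 20], and compared on covering graphs in [13, 21]. The folding used
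here has no mirror.

Orient the edges of $H$ and give them labels $\tau_e\in\Z_2$. The cover
$\widetilde H$ has vertices $V\times\Z_2$. An edge $e$ from $a$ to $b$ lifts to the
two edges from $(a,j)$ to $(b,j+\tau_e)$, $j\in\Z_2$. Call a cluster $C$ of $n$
{\em odd} if $\tau(C)=\sum_{e\subset C}\tau_en_e$ is odd. Put
\[
W(n)=w(n)\,2^{|n|-|V|+k(n)},
\]
where $|n|=\sum_en_e$ and $k(n)$ is the number of clusters. This weight is a
product over the clusters.

\stmt{Lemma 1} {\em Let $A,P\subset V$. The total weight of the currents on
$\widetilde H$ with sources $P$ in sheet $1$ and $A\triangle P$ in sheet $0$ is
$\sum W(n)$, taken over those $n$ with $\partial n=A$ for which
$|P\cap C|\equiv\tau(C)\pmod 2$ on every cluster $C$.}

\pf{Proof} Such a current projects to some $n$ with $\partial n=A$. Replace each
edge $e$ by $n_e$ labelled copies, and choose a lift $j\in\Z_2$ for each copy. The
total weight above $n$ is $w(n)$ times the number of choices that give the right
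sources. A copy of the edge $e$ from $a$ to $b$ adds
$j(\delta_a+\delta_b)+\tau_e\delta_b$ to the source vector of sheet 1, modulo 2.
The linear part of this map has as image the vectors with even sum on every
cluster, a space of dimension $|V|-k(n)$. So there are $2^{|n|-|V|+k(n)}$ choices
if the parity conditions hold, and none otherwise. \qed

Write $\nu^A[\,\cdot\,]$ for the sum of $W(n)/Z(\emptyset)^2$ over the currents
with $\partial n=A$ and the stated property. For $\tau=0$ the cover is two copies
of $H$, and Lemma 1 is the usual switching lemma. It shows that $\nu^\emptyset$ is
a probability, which we denote by $\Pb$, that $\nu^{xy}$ has total mass
$G_H(x,y)$, and that
\begin{equation}\label{sw}
\nu^{xa}[v\lr a]=G_H(x,v)G_H(v,a),\qquad
\nu^{xyab}[a\lr b]=G_H(x,y)G_H(a,b).
\end{equation}
Because $W$ factorizes, once $C(x)=C$ is fixed, the rest of the current is
weighted by the corresponding $\nu$ of the graph induced on $V\setminus C$.

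Let $\cO$ be the union of the odd clusters. For $S\subset V$ let
$\widetilde S=S\times\Z_2$ and
\[
F_S(x,y)=G_{\widetilde S}\big((x,0),(y,0)\big)+G_{\widetilde S}\big((x,0),(y,1)\big).
\]

\stmt{Proposition 1} {\em For all $x,y\in V$,}
\begin{equation}\label{id}
G_H(x,y)=\E\,F_{V\setminus\cO}(x,y).
\end{equation}
{\em More precisely, for each $U\subset V$ the product
$\Pb(\cO=U)F_{V\setminus U}(x,y)$ is the $\nu^{xy}$-weight of the currents whose
odd clusters other than $C(x)$ have union $U$.}

\pf{Proof} Let $\widetilde Z_S$ be the sourceless current sum on $\widetilde S$.
By Lemma 1 it is the $W$-weight of the sourceless currents on $S$ with no odd
cluster. Apply the lemma also to the sources $x,y$, with $P=\emptyset$ and with
$P=\{y\}$. It shows that $\widetilde Z_SF_S(x,y)$ is the $W$-weight of the currents
on $S$ with sources $x,y$ in which no cluster is odd, except possibly $C(x)$.

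Let $\alpha(U)$ be the $W$-weight of the sourceless currents on $U$ all of whose
clusters are odd. By factorization,
$\Pb(\cO=U)=\alpha(U)\widetilde Z_{V\setminus U}/Z(\emptyset)^2$. For the same
reason the $\nu^{xy}$-weight in the statement is
$\alpha(U)\widetilde Z_{V\setminus U}F_{V\setminus U}(x,y)/Z(\emptyset)^2$.
Summing over $U$ gives (\ref{id}). \qed

Griffiths' inequality now gives $G_H\le F_V$. Taking $y=x$ in (\ref{id}) gives
\begin{equation}\label{odd}
\Pb(x\in\cO)=\E\,G_{\widetilde{V\setminus\cO}}\big((x,0),(x,1)\big)
\le G_{\widetilde H}\big((x,0),(x,1)\big).
\end{equation}

For a sublattice $\Lambda\subset\Z^d$ of finite index, let $G_\Lambda$ and
$\chi_\Lambda$ refer to the quotient graph $\Z^d/\Lambda$. This graph has an edge
from $x$ to $x+e_i$ for each class $x$ and each $i$.

\stmt{Proposition 2} {\em For every $d$, every such $\Lambda$ and every $K<K_c$,}
\begin{equation}\label{shift}
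0\le\frac1{\chi_\Lambda}-\frac1\chi\le(1+\beta)\sum_{u\in\Lambda\setminus\{0\}}G(u).
\end{equation}

For cubic tori the left inequality is due to [13]. The reverse bound in [13]
carries an extra factor of the order of $B$, which diverges at $K_c$ for $d=3,4$
[12]. There is no such factor in (\ref{shift}).

\pf{Proof} First let $\Lambda'\subset\Lambda$ have index 2. Then
$\widetilde H=\Z^d/\Lambda'$ is a double cover of $H=\Z^d/\Lambda$. Put
$\theta=G_{\Lambda'}(u)$ with $u\in\Lambda\setminus\Lambda'$. This is the right
side of (\ref{odd}) for every $x$. Summing (\ref{id}) over $y$,
\[
0\le\chi_{\Lambda'}-\chi_\Lambda
=\E\sum_y\big[F_V(x,y)-F_{V\setminus\cO}(x,y)\big].
\]
If $x\in\cO$, the sum equals $\chi_{\Lambda'}$. Otherwise we apply (\ref{sl}) in
$\widetilde H$ to the lift of $V\setminus\cO$. Together these give
\[
\chi_{\Lambda'}-\chi_\Lambda\le\chi_{\Lambda'}\Big(\Pb(x\in\cO)
+K\sum_{(a,b)}\E\big[F_{V\setminus\cO}(x,a)\,\one_{b\in\cO}\big]\Big),
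\]
where $(a,b)$ runs over all oriented edges of $H$. By Proposition 1, the last
expectation is the $\nu^{xa}$-weight of the currents in which $b$ lies in an odd
cluster other than $C(x)$. Fixing $C(x)$, it equals
\[
\sum_{C\not\ni b}\nu^{xa}[C(x)=C]\;\Pb_{V\setminus C}(b\in\cO)
\le\theta\,G_H(x,a).
\]
Here we used (\ref{odd}) on $V\setminus C$ and Griffiths' inequality. Thus
$\chi_{\Lambda'}-\chi_\Lambda\le\chi_{\Lambda'}\,\theta\,(1+\beta\chi_\Lambda)$.
Since $\chi_\Lambda\ge1$,
\begin{equation}\label{step}
0\le\frac1{\chi_\Lambda}-\frac1{\chi_{\Lambda'}}\le(1+\beta)\,\theta .
\end{equation}

Next double the vectors of a basis of $\Lambda$ one at a time, cyclically. This
gives a chain $\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$ with all indices
equal to 2 and with $\Lambda_{kd}=2^k\Lambda$. For large $k$ the box
$Q_R=\{-R,\dots,R\}^d$ is an induced subgraph of $\Z^d/\Lambda_k$. Then
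$G_{\Lambda_k}(x)\ge G_{Q_R}(0,x)$, and (\ref{sl}) gives
\[
\sum_x\big[G_{\Lambda_k}(x)-G_{Q_R}(0,x)\big]\le\varphi_R\,\chi_{\Lambda_k},
\qquad \varphi_R=\beta\sum_{\|a\|_\infty=R}G(a).
\]
As $\chi<\infty$, we have $\varphi_R\to0$ and $G_{Q_R}(0,\cdot)\to G$ in $\ell^1$.
So $G_{\Lambda_k}$, placed on a fundamental domain containing these boxes, tends
to $G$ in $\ell^1$. In particular $\chi_{\Lambda_k}\to\chi$.

Iterating $G_H\le F_V$ along the chain and passing to the limit gives
$G_{\Lambda_j}(x)\le\sum_{u\in\Lambda_j}G(x+u)$. Hence the $\theta$ of the step
from $\Lambda_k$ to $\Lambda_{k+1}$ is at most
$\sum_{u\in\Lambda_k\setminus\Lambda_{k+1}}G(u)$. Adding (\ref{step}) over $k$
proves (\ref{shift}). \qed

It remains to convert a large susceptibility into a small distance from $K_c$. The
next lemma is a form of the Aizenman--Graham inequality [11]. We prove it because
the constants are needed.

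\stmt{Lemma 2} {\em On $[0,\beta_c)$ the function $m(\beta)$ is Lipschitz, and
almost everywhere}
\begin{equation}\label{ag}
\frac{1-mB}{1+\beta B}\le-\frac{dm}{d\beta}\le1 .
\end{equation}

\pf{Proof} Work first on a cubic torus of side $2^k\ge4$, where for the moment
$G$, $\chi$ and $B$ denote torus quantities. Define
\[
D(xa|by)=\nu^{xaby}[x\lr a,\ b\lr y,\ a\not\lr b]
=\sum_C\nu^{xa}[C(x)=C]\,G_{V\setminus C}(b,y).
\]
By symmetry, $D=\sum_{x,y}D(xa|by)$ is the same for all oriented edges $(a,b)$.
By (\ref{sw}), the covariance of $\sigma_x\sigma_y$ and $\sigma_a\sigma_b$ is
$D(xa|by)+D(xb|ay)$. Therefore $d\chi/d\beta=D$. Griffiths' inequality gives
$D\le\chi^2$.

For a lower bound on $D$, write
\[
G(x,a)G(b,y)-D(xa|by)=\sum_C\nu^{xa}[C(x)=C]\,\big(G(y,b)-G_{V\setminus C}(y,b)\big).
\]
By (\ref{sw}), the terms with $y\in C$ add up to $G(x,y)G(y,a)G(y,b)$. By
(\ref{sl}), the others add up to at most
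\[
K\sum_{(u,v)}G(v,b)\;\nu^{xayu}[x\lr a\lr v,\ y\lr u,\ x\not\lr y].
\]
Fix the cluster $C'$ of $y$ and use (\ref{sw}) in $V\setminus C'$. The last weight
becomes
\[
\sum_{C'}\nu^{yu}[C(y)=C']\,G_{V\setminus C'}(x,v)\,G_{V\setminus C'}(v,a)
\le D(yu|vx)\,G(v,a).
\]
Now sum over $x$ and $y$, using $\sum_vG(v,a)G(v,b)\le B$. We find
$\chi^2-D\le\chi B+\beta BD$, which is (\ref{ag}) on the torus.

For $K<K_c$, the torus values of $m$ and $B$ converge as $k\to\infty$, by the
$\ell^1$ convergence shown above. All three members of (\ref{ag}) lie in $[0,1]$.
So the integrated inequalities pass to the limit. \qed

Since $m(0)=1$, the upper bound in (\ref{ag}) gives $\beta\ge1-m$, and hence
$\beta_c\ge1$.

\stmt{Proposition 3} {\em If $d\ge3$, $K<K_c$ and $m\le1/200$, then
$m\le\beta_c-\beta\le f_d(m)$, where}
\[
f_3(m)=3\sqrt m,\qquad f_4(m)=4m\Big(1+\ln\frac1m\Big),\qquad
f_d(m)=9m\quad(d\ge5).
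\]

\pf{Proof} We have $m\to0$ as $\beta\uparrow\beta_c$, so the lower bound follows
from (\ref{ag}). For the upper bound it suffices to show that $-dm/d\beta$ is at
least $\frac23\sqrt m$, $1/(4\ln\frac1m)$ and $\frac19$ respectively, whenever
$m\le1/200$. In that range $0.995\le\beta<1.517$.

Let $\mu(\ell)$ be the fraction of momenta with $\lambda(p)\le\ell$. Parseval's
identity, (\ref{ir}) and $\widehat G\le1/m$ give
\begin{equation}\label{bub}
\beta^2B\le\int\frac1{\max(\lambda,m/\beta)^2}
=\int_{m/\beta}^\infty\frac{2\mu(\ell)}{\ell^3}\,d\ell .
\end{equation}

For $d=3$ put $y_i=2\sin(p_i/2)$, so that $|y|^2=6\lambda$. On
$\{\lambda\le\ell\}$ with $\ell\le\frac12$, the Jacobian satisfies
\[
\prod_i(1-y_i^2/4)^{-1/2}\le(1-3\ell/2)^{-1/2}\le1+2\ell .
\]
So $\mu(\ell)\le\sqrt6\,\pi^{-2}\ell^{3/2}(1+2\ell)$ for $\ell\le\frac12$. Using
$\mu\le1$ beyond this point, (\ref{bub}) gives
$\beta^2B\le0.993\,(\beta/m)^{1/2}+4$. Hence both $B$ and $\beta B$ are at most
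$1.001\,m^{-1/2}+4.05$. It follows that $mB\le0.092$ and
$1+\beta B\le1.36\,m^{-1/2}$. Finally $0.908/1.36>\frac23$.

For $d\ge4$ we use $1-\cos p\ge2p^2/\pi^2$. It gives
$\mu(\ell)\le v_d(d\ell/8)^{d/2}$, where $v_d$ is the volume of the unit ball. We
apply this for $\ell\le1$, and $\mu\le1$ for $\ell>1$.

For $d=4$ we have $\mu(\ell)\le1.234\,\ell^2$, so
$\beta^2B\le2.468\ln(\beta/m)+1$. Both $B$ and $\beta B$ are then at most
$3\ln\frac1m$. Thus $mB\le0.08$ and $1+\beta B\le3.2\ln\frac1m$, and
$0.92/3.2>\frac14$.

For $d=5$ we have $\mu(\ell)\le1.626\,\ell^{5/2}$, so
\begin{equation}\label{b5}
\int\lambda^{-2}\le7.51 .
\end{equation}
By Jensen's inequality this holds for all $d\ge5$. Both $B$ and $\beta B$ are then
at most $7.6$. Thus $mB\le0.038$, and $0.962/8.6>\frac19$. \qed

\pf{Proof of Theorem 1} Let $\Lambda_r=\{u\in\Z^d:r\cdot u\equiv0\bmod N\}$. For
$r\ne0$ the ring is the graph $\Z^d/\Lambda_r$. For $r=0$ both have susceptibility
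1. So $\chi_r=\chi_{\Lambda_r}$ in all cases.

We average the right side of (\ref{shift}) over $r$, as in the theory of lattice
integration rules [22]. A vector $u\notin N\Z^d$ belongs to $\Lambda_r$ for a
fraction $1/N$ of the $r$. These vectors contribute at most $\chi/N$ to the
average of $\sum G(u)$.

For $u\in N\Z^d\setminus\{0\}$, move the first nonzero coordinate of $u$ towards
zero by $0,1,\dots,N-1$. This gives $N$ points at which $G$ is at least $G(u)$.
Different $u$ give disjoint sets of points, since $u$ is recovered by rounding
away from zero to a multiple of $N$. So these vectors also contribute at most
$\chi/N$. With $1+\beta<2.517$ we obtain
\begin{equation}\label{Y}
\frac1\chi\le Y_N(K)\le\frac1\chi+\frac{5.04\,\chi}N\qquad(K<K_c).
\end{equation}

The function $Y_N$ is analytic and nonincreasing, and $Y_N(0)=1$. Define $K^*<K_c$
by $\chi(K^*)=\sqrt N/2$. By (\ref{Y}), $Y_N(K^*)\le4.52/\sqrt N$. So $Y_N$ is
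strictly decreasing, and Eq.~(\ref{main}) has a unique root $K_N<K^*$. Using the
left side of (\ref{Y}) as well,
\begin{equation}\label{mN}
\frac2{\sqrt N}<m(K_N)\le\frac5{\sqrt N}<\frac1{200}.
\end{equation}
Each $f_d$ is increasing on $(0,1/200]$, so Proposition 3 gives (\ref{err}). \qed

\pf{Proof of Theorem 2} For $d\ge5$, the Cauchy--Schwarz inequality, (\ref{b5})
and $\int(1-\lambda)^4\le3/q^2$ give
\[
1\le qK_c\le\int\frac1\lambda=1+\int\frac{(1-\lambda)^2}\lambda\le1+\frac5q .
\]
If $d\ge5/\varepsilon$ we return $1/q$. Otherwise $d$ is $O(1/\varepsilon)$. We
choose a prime $N=O(\varepsilon^{-4})$ so large that $6/\sqrt N\le1/200$ and
$f_d(6/\sqrt N)\le\varepsilon/2$.

Any zero-field Ising ferromagnet can be sampled, at any temperature, in time
polynomial in its size and in the inverse of the total variation error [23]. Now
$\chi_r\ge1$ is the mean of $N^{-1}(\sum_j\sigma_j)^2\in[0,N]$, and $Y_N$ is the
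mean of $1/\chi_r\in(0,1]$. Polynomially many samples of $r$ and $\sigma$
therefore determine $Y_N(K)$ to within $1/(4\sqrt N)$. The failure probability can
be made $O(\varepsilon)$ with as small a constant as we wish.

Bisect the interval $0\le\beta\le2$. If the estimate at the midpoint exceeds
$5/\sqrt N$, make the midpoint the lower end. In this case
$Y_N(K)>Y_N(K^*)$, so $\beta<\beta_c$. Otherwise make it the upper end. In this
case $Y_N(K)\le6/\sqrt N$, so $\beta\ge\beta_c-\varepsilon/2$ by (\ref{Y}) and
Proposition 3. After $O(\log(2/\varepsilon))$ steps the interval is shorter than
$\varepsilon/2$. Its lower end is then within $\varepsilon$ of $\beta_c\ge1$. \qed

\pf{Proof of Theorem 3} Part (a) is trivial if $K\ge K_c$. If $K<K_c$, then
$m\le1/\chi_L$ by (\ref{shift}), and Proposition 3 applies with $q=6$.

For (b) put $g_n=G(ne_1)$. By (\ref{mms}) and the monotonicity of $g_n$,
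\[
\sum_{u\in L\Z^3\setminus\{0\}}G(u)\le\sum_{k\ge1}(24k^2+2)\,g_{kL},\qquad
\chi\ge\sum_{n\ge1}4n^2g_n\ge\frac43L^3\sum_{k\ge1}(3k^2-3k+1)\,g_{kL}.
\]
Since $24k^2+2\le26(3k^2-3k+1)$, the first sum is at most $19.5\,\chi/L^3$. So
(\ref{shift}) gives $1/\chi_L\le1/\chi+50\chi/L^3$.

The hypothesis of (b) forces $L^{3/2}\ge15$. Hence there is a $K'<K_c$ with
$\chi(K')=L^{3/2}/7$. At that point $1/\chi_L<15L^{-3/2}$, so $K<K'$.

The last assertion follows from (a) and (b), because $L^{3/2}/15\ge200$ for
$L\ge209$ and $\frac12\sqrt{15}<2$. \qed

Other lattices were also considered in [1]. The proof of Proposition 2 uses no
reflection symmetry. It applies, with a suitable outer layer of $Q_R$ in
$\varphi_R$, to the triangular, bcc and fcc lattices, and to any Bravais lattice
with $q$ equal ferromagnetic bonds per site. We have worked out the error bounds
only for hypercubic lattices.

In summary, the fitted law (\ref{GM}) is replaced by Eq.~(\ref{main}), whose error
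is proved and can be made arbitrarily small in all dimensions $d\ge3$ at once. The
price is that the formula is not in closed form. We have not evaluated it, so no
new digits of $K_c$ are claimed. At $L=1024$, a size already simulated in [4], the
interval of Theorem 3 has width below $0.0111$, against $0.0129$ or more for the
interval of [7]. Its endpoints would have to be estimated by sampling. The
resulting confidence interval would need no finite-size scaling hypothesis.

We do not claim that the exponent $1/4$ is the best possible for $d=3$ taken
alone. The methods of [14] may give a better power for other estimators. By
(\ref{mN}), the true error of Eq.~(\ref{main}) is $N^{-1/(2\gamma)+o(1)}$ whenever
the susceptibility exponent $\gamma$ exists. It remains open whether Theorem 2 has
a deterministic version.

\vspace{1.5cm}
\noindent{\LARGE References}\\ \\
1. {\sf S. Galam and A. Mauger}, ``A quasi-exact formula for Ising critical
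temperatures on hypercubic lattices'', arXiv:cond-mat/9609235\\
2. {\sf M. E. Fisher and D. S. Gaunt}, Phys. Rev. \underline{133}, A224 (1964)\\
3. {\sf P. Butera and M. Pernici}, arXiv:1209.3592\\
4. {\sf A. M. Ferrenberg, J. Xu and D. P. Landau}, Phys. Rev. E \underline{97},
043301 (2018)\\
5. {\sf M. E. Fisher}, Phys. Rev. \underline{162}, 480 (1967)\\
6. {\sf J. Fr\"ohlich, B. Simon and T. Spencer}, Commun. Math. Phys.
\underline{50}, 79 (1976)\\
7. {\sf Z. Qiu}, ``Upper and lower bounds for the critical point of the
three-dimensional Ising model'', arXiv:2611.31872\\
8. {\sf B. Simon}, Commun. Math. Phys. \underline{77}, 111 (1980);
{\sf E. H. Lieb}, ibid. \underline{77}, 127 (1980)\\
9. {\sf H. Duminil-Copin and V. Tassion}, Commun. Math. Phys. \underline{343},
725 (2016)\\
10. {\sf S. Shlosman}, ``The critical temperature $T_{cr}$(Ising) is
DS-computable'', arXiv:2505.24750\\
11. {\sf M. Aizenman and R. Graham}, Nucl. Phys. B \underline{225}, 261 (1983)\\
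12. {\sf H. Duminil-Copin and R. Panis}, arXiv:2404.05700\\
13. {\sf Y. Liu, R. Panis and G. Slade}, ``The torus plateau for the
high-dimensional Ising model'', arXiv:2405.17353\\
14. ``Polynomial one-arm decay for the critical Ising model in dimension three'',
arXiv:2612.12311; ``Scaling relations for the three-dimensional Ising model'',
arXiv:2612.27027\\
15. {\sf M. Aizenman, D. J. Barsky and R. Fern\'andez}, J. Stat. Phys.
\underline{47}, 343 (1987)\\
16. {\sf R. B. Griffiths}, J. Math. Phys. \underline{8}, 478 (1967)\\
17. {\sf A. Messager and S. Miracle-Sol\'e}, J. Stat. Phys. \underline{17}, 245
(1977)\\
18. {\sf M. Aizenman}, Commun. Math. Phys. \underline{86}, 1 (1982)\\
19. {\sf M. Aizenman, H. Duminil-Copin and V. Sidoravicius}, Commun. Math. Phys.
\underline{334}, 719 (2015)\\
20. {\sf M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel}, Invent. Math.
\underline{216}, 661 (2019)\\
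21. {\sf Y. Watanabe}, ``A covering conjecture for the first Lee--Yang zero of the
ferromagnetic Ising model'', arXiv:2612.02542\\
22. {\sf N. M. Korobov}, Dokl. Akad. Nauk SSSR \underline{124}, 1207 (1959)\\
23. {\sf M. Jerrum and A. Sinclair}, SIAM J. Comput. \underline{22}, 1087 (1993);
{\sf D. Randall and D. Wilson}, Proc. 10th ACM--SIAM Symposium on Discrete
Algorithms, 959 (1999)

\newpage
\begin{table}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Dimension & Bound on $K_c-K_N$ & $N$ sufficient for $0.0005$\\[3pt]
\hline
$d=3$ & $\frac76\,N^{-1/4}$ & $3\times10^{13}$\\[3pt]
\hline
$d=4$ & $\frac54\,N^{-1/2}\ln N$ & $3\times10^{9}$\\[3pt]
\hline
$d\ge5$ & $\frac{45}{2d}\,N^{-1/2}$ & $\max(10^6,\ 2.1\times10^9/d^2)$\\[3pt]
\hline
\end{tabular}
\end{center}
\caption{\sf Proved absolute errors of Eq.~(\ref{main}), from Theorem 1. Any prime
$N$ above the value in the last column gives an error below $0.0005$.}
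\end{table}

\end{document}
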